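\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\hd}{\lfloor d/2\rfloor}
\newcommand{\Lop}{\mathcal{L}}

\title{The Quantum Null Energy Condition in Curved Space of Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The quantum null energy condition (QNEC) bounds $T_{kk}$ at a point $p$ by a second null derivative of the entropy. On curved backgrounds, away from Killing horizons, it has been shown to be scheme-independent and proved holographically only for spacetime dimension $d\le5$. For $d\ge6$ it can be scheme-dependent even on a weakly isolated horizon. We remove the restriction on the dimension. We define stationarity to order $m$ by finitely many conditions on the curvature and extrinsic curvature at $p$. For every $d\ge3$, stationarity to order $\hd$ makes the QNEC scheme-independent, and the order cannot be lowered. Under the same condition we prove the finite renormalized QNEC for leading-order holographic theories with an Einstein dual. We also prove a converse: entanglement wedge nesting gives a finite inequality for all entangling surfaces with a given tangent plane at $p$ on the null surface if and only if the condition holds in some conformal frame. As a corollary, the holographic QNEC holds on every non-expanding horizon of an Einstein space, in every dimension.
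\end{abstract}

\section{Introduction and Summary}

Many theorems of general relativity rest on the null energy condition $T_{kk}\ge0$, which quantum fields violate \cite{EGJ}. The quantum null energy condition (QNEC) \cite{QFC} replaces it by
\begin{equation}\label{qnec}
T_{kk}\ \ge\ \frac{1}{2\pi}S'' .
\end{equation}
Here $k$ generates a null hypersurface $N$, and $S$ is the entropy of a region bounded by a cut $\Sigma$ of $N$. The primes denote deformations of $\Sigma$ along the generator through a point $p$. Expectation values are understood and $\hbar=1$.

For cuts of a null plane the QNEC has been proved for free fields \cite{BFKLW}, for holographic theories \cite{KL}, and then in general \cite{BFKW,CF,HL,Faulkner}. On a curved background there is a prior question, since local counter-terms shift both sides of \eqref{qnec} and the shifts need not cancel.

Fu, Koeller and Marolf \cite{FKM} gave conditions under which they cancel for $d\le5$. They proved the holographic QNEC under those conditions, and on bifurcate Killing horizons for all $d$. For $d\ge6$ they found that the counter-term $(\nabla R)^2$ spoils the cancellation even on a weakly isolated horizon. Akers, Chandrasekaran, Leichenauer, Levine and Shahbazi Moghaddam \cite{ACLLS} obtained necessary and sufficient conditions for entanglement wedge nesting to imply the QNEC, again for $d\le5$. Fu and Marolf \cite{FM} studied the signs of the divergences in the same range. These works list the counter-terms and solve the bulk equations order by order. To our knowledge, no finite set of conditions at $p$ has been shown to suffice on curved backgrounds for any $d\ge6$.

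To state ours, let $l$ be the second null normal of $\Sigma$ and $D$ the derivative along $\Sigma$. Let $K_{AB}$ be the second fundamental form along $k$, with trace $\theta$ and trace-free part $\sigma_{AB}$. The boost weight $w$ of a tensor component in this null frame is the number of contractions with $k$ minus the number with $l$. We call $(N,\Sigma)$ \emph{stationary to order $m$ at $p$} if
\begin{equation}\label{stat}
\begin{aligned}
D^nK_{AB}\big|_p&=0 &&\text{for } n\le m-1,\\
(\nabla^n \mathrm{Riem})_w\big|_p&=0 &&\text{for } w\ge1,\ \ n+w\le m-1,
\end{aligned}
\end{equation}
where $(\,\cdot\,)_w$ denotes the components of weight $w$. No energy condition or field equation is imposed on the background. For every $d\ge3$ we show the following.

\begin{itemize}
\item[(I)] If $(N,\Sigma)$ is stationary to order $\hd$ at $p$, the difference of the two sides of \eqref{qnec} at $p$ is the same in all renormalization schemes, as defined in section \ref{sec:ct}. For each $d\ge6$, order $\hd-1$ is insufficient even on a non-expanding horizon.

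\item[(II)] Under the same condition, the renormalized QNEC holds at $p$ in the universal (vacuum Einstein) sector of holographic theories at leading order in large $N$.

\item[(III)] The nesting inequality at $p$ is free of state-independent terms that dominate the QNEC if and only if the null shear of the bulk extremal surface vanishes at $p$, together with its derivatives of order less than $\hd$. This happens for all cuts of $N$ tangent to $\Sigma$ at $p$ if and only if some Weyl rescaling makes $(N,\Sigma)$ stationary to order $\hd$ at $p$.
\end{itemize}

For $d\le5$ the condition reduces to those of \cite{FKM,ACLLS}. On an Einstein space it constrains only $K_{AB}$ and its derivatives along $N$, so (I) and (II) hold on every non-expanding horizon of such a space.

Section \ref{sec:scheme} derives (I). It combines the boost-weight analysis of Wall \cite{Wall} and Hollands, Kov\'acs and Reall \cite{HKR} with a grading that isolates finitely many quantities at $p$. Section \ref{sec:holo} derives (II) and (III). We use nesting as Koeller and Leichenauer did \cite{KL}, but replace the explicit near-boundary solution by the Jacobi equation of the extremal surface. Section \ref{sec:disc} describes what remains open, and three appendices contain supporting arguments.

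\section{Scheme-independence of the QNEC}\label{sec:scheme}

We first set up the power counting and apply it to general counter-terms. We then examine special cases and show that the order $\hd$ is optimal.

\subsection{Preliminaries}\label{sec:prelim}

We use Gaussian null coordinates,
\begin{equation}\label{gnc}
ds^2=-2\,du\,dv+u^2F\,dv^2+2u\,\beta_A\,dv\,dy^A+h_{AB}\,dy^Ady^B .
\end{equation}
The surface $N$ is $u=0$, the cut $\Sigma$ is $u=v=0$, and $p$ is the origin, where $h_{AB}=\delta_{AB}$. The generator $k=\partial_v$ is affine, $l=\partial_u$, and $K_{AB}=\frac12\partial_vh_{AB}$.

Given a profile $f(y)$, let $\Sigma_\lambda$ be the cut $v=\lambda f(y)$ and define
\begin{equation}\label{Qf}
S'=\frac{k^a}{\sqrt h}\frac{\delta S}{\delta X^a},\qquad
Q_f=f\,T_{kk}-\frac1{2\pi}\,\partial_\lambda S'\Big|_{\lambda=0},
\end{equation}
where $X^a$ is the embedding of the cut. The $S''$ in \eqref{qnec} is defined when the kernel of $f\mapsto\partial_\lambda S'$ is $S''$ times a delta function plus an integrable function. In that case, take $0\le f\le1$ with $f(p)=1$ and shrink its support. Then $Q_f(p)\to T_{kk}-S''/2\pi$. It therefore suffices to prove our results for $Q_f$ with general $f$.

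As in \cite{FKM}, the only fields besides the metric that enter counter-terms are scalar operators $\phi$ of dimension $\Delta>(d-2)/2$. A \emph{local quantity} is a polynomial, with coefficients smooth in $h_{AB}$, in the \emph{variables}
\begin{equation}\label{vars}
\partial_v^{n_v}\partial_u^{n_u}\partial_y^{n_y}\psi\big|_\Sigma,\qquad \psi\in\{h_{AB},\beta_A,F,\phi\},
\end{equation}
and in the derivatives of $f$. The form \eqref{gnc} is preserved by boosts of $(u,v)$, and by dilations accompanied by a constant rescaling of the metric. Covariant constructions respect both scalings. The variable \eqref{vars} has weight $n_v-n_u$ and dimension $n_v+n_u+n_y+\delta_\psi$, where $\delta_\psi=0,1,2,\Delta$ respectively. The parameter $\lambda$ scales like $v$, and $f$ has weight and dimension zero.

We define the \emph{grade} to be the dimension plus the weight. For \eqref{vars} it equals
\begin{equation}
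2n_v+n_y+\delta_\psi\ \ge\ 0 .
\end{equation}
This is the scaling of the Penrose limit \cite{Penrose} about the geodesic with tangent $l$. Appendix \ref{app:gnc} shows that \eqref{stat} is equivalent to
\begin{equation}\label{stat2}
\text{all metric variables of positive weight and grade}\le m+1\text{ vanish at }p .
\end{equation}

Call a local quantity \emph{quadratic} if each of its monomials contains at least two variables of positive weight. We write $X\simeq Y$ when $X-Y$ is quadratic. Three rules will be used throughout.

\begin{itemize}
\item[(a)] Each monomial of a quantity of positive weight contains a variable of positive weight, whose grade is at most that of the quantity. In particular, a product with two factors of positive weight is quadratic.
\item[(b)] The derivatives $\partial_y$ and $\partial_\lambda$ do not lower the weight, so they preserve the relation $\simeq$.
\item[(c)] If $(N,\Sigma)$ is stationary to order $\hd$ at $p$, every quadratic quantity of weight $2$ and dimension at most $d$ vanishes at $p$.
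\end{itemize}

To prove (c), note that each monomial has grade at most $d+2$ and that no grade is negative. One of its two positive-weight variables therefore has grade at most $d/2+1$. This cannot be a derivative of $\phi$, because positive weight requires $n_v\ge1$ and hence grade at least $\Delta+2>d/2+1$. So it is a metric variable. Its grade is an integer, at most $\hd+1$, and it vanishes by \eqref{stat2}.

Stationarity depends on $\Sigma$ only through its tangent plane at $p$. Indeed, a tangent cut $v=V_0(y)$ introduces only the derivatives $\partial_y^nV_0|_p$ with $n\ge2$. These have weight $-1$ and grade $n-2\ge0$, so (a) shows that \eqref{stat2} carries over to the new cut.

\subsection{Local counter-terms and the QNEC}\label{sec:ct}

A change of scheme adds to the effective action the integral of a covariant polynomial $L$, of dimension at most $d$, in the curvature, the scalars and their derivatives. It shifts the stress tensor by $\Delta T_{ab}=-\frac{2}{\sqrt{-g}}\frac{\delta}{\delta g^{ab}}\int\sqrt{-g}\,L$. It also shifts the entropy by a local functional $\Delta S=\int_\Sigma\sqrt h\,s$, where $s$ has dimension two less than $L$.

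The two shifts are tied together by the first law. Wall \cite{Wall} showed that every such $L$ has an entropy that obeys the first law locally for perturbations of a Killing horizon. In the form given in \cite{BDDKPR} and in eq.~(9) of \cite{HKR}, his result is the off-shell identity
\begin{equation}\label{wall}
2\pi\,\Delta T_{kk}\ \simeq\ \partial_v\Big[\frac1{\sqrt h}\,\partial_v(\sqrt h\,s)+D_As^A\Big],
\end{equation}
valid on any null hypersurface, with $s^A$ a local quantity of weight one. It is proved in \cite{HKR} for metric theories that $s$ can be chosen independent of the normalization of $k$. When $L$ is a function of the Riemann tensor, $s$ agrees with the replica-trick entropy of \cite{Dong} up to quadratic terms \cite{Wall}.

We define a change of scheme to be any covariant pair $(L,\Delta S)$ that obeys \eqref{wall} for every normalization of $k$. This leaves the quadratic terms of $s$ free, including those affected by the splitting ambiguity of the replica trick \cite{MG,Wall}. All choices are allowed.

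Appendix \ref{app:gnc} shows that this requirement is equivalent to the local statement
\begin{equation}\label{local}
\Delta Q_f\simeq0\qquad\text{for every profile }f .
\end{equation}
Since $\Delta Q_f$ has weight $2$ and dimension at most $d$, rule (c) gives
\begin{equation}
\Delta Q_f(p)=0
\end{equation}
whenever $(N,\Sigma)$ is stationary to order $\hd$ at $p$. This is the first part of (I). Because $f$ is arbitrary, counter-terms also produce no derivatives of delta functions at $p$.

\subsection{Low dimensions and Einstein spaces}\label{sec:einstein}

For $d=3$, condition \eqref{stat} reads $\theta|_p=0$, as in \cite{FKM}. For $d=4,5$, the Codazzi equation reduces it to $K_{AB}=D_CK_{AB}=R_{kA}=0$ at $p$, which is eq.~(1.2) of \cite{ACLLS}. For $d=6,7$ one needs in addition
\begin{equation}
D_CD_DK_{AB}=0,\qquad R_{kAkB}=0,\qquad(\nabla\mathrm{Riem})_1=0\qquad\text{at }p .
\end{equation}
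The counterexample of \cite{FKM} has $\partial_kR\ne0$ and so violates the last of these.

Most conditions on the Weyl tensor are redundant. In fact, stationarity to order $m$ is equivalent to
\begin{equation}\label{ricci}
\begin{aligned}
\partial_v^{i}\partial_y^{n}K_{AB}\big|_p&=0&&\text{for }2i+n\le m-1,\\
(\nabla^n\mathrm{Ric})_w\big|_p&=0&&\text{for }w\ge1,\ \ n+w\le m-1 .
\end{aligned}
\end{equation}
Necessity follows from (a), and sufficiency is shown in appendix \ref{app:lin}. On an Einstein space the second line holds identically. Hence a non-expanding horizon ($K_{AB}=0$ on $N$) in an Einstein space is stationary to all orders, whether or not it is a Killing horizon.

\subsection{The order cannot be lowered}

For $d\le5$ this follows from the explicit shifts in \cite{FKM,ACLLS,FM}. For $d\ge6$ write $m=\hd=2n+3+\epsilon$, with $n\ge0$ and $\epsilon\in\{0,1\}$, and consider
\begin{equation}
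ds^2=-2\,du\,dv+u^{n+2}v^{n+1}(y^1)^\epsilon\,dv^2+\delta_{AB}\,dy^Ady^B .
\end{equation}
The surface $u=0$ is a non-expanding horizon. The only non-zero variable at $p$, other than $h_{AB}$, has grade $m+1$, so the horizon is stationary to order $m-1$. The scalar curvature is $R=(n+1)(n+2)u^nv^{n+1}(y^1)^\epsilon$. Thus
\begin{equation}
\Phi:=\Box^nR=c\,v\,(y^1)^\epsilon+\text{terms of higher degree},\qquad c\ne0 .
\end{equation}
We use the following counter-terms, both of dimension $2m\le d$:
\begin{equation}
L_{\epsilon=0}=\nabla_a\Phi\nabla^a\Phi,\qquad
L_{\epsilon=1}=\big(R^{ab}-\tfrac12Rg^{ab}\big)\nabla_a\Phi\nabla_b\Phi .
\end{equation}

By the chain rule, $\Delta T_{ab}$ is the sum of two parts. The first is the stress tensor of $L$ at fixed $\Phi$. The second is that of $\Psi\,\Box^nR$ at fixed $\Psi=\delta L/\delta\Phi$. The second part has entropy $4\pi\int\sqrt h\,\Box^n\Psi$, and the Raychaudhuri equation gives its shift as
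\begin{equation}
2f\Big[K_{AB}K^{AB}\,\Box^n\Psi-\theta\,\partial_v\Box^n\Psi+\sum_{i=0}^{n-1}\partial_v\Box^iR\;\partial_v\Box^{n-1-i}\Psi\Big].
\end{equation}
This is quadratic, and it vanishes at $p$ in our example.

For $\epsilon=0$ the first part has no entropy, and its shift is $-2f(\partial_v\Phi)^2$. For $\epsilon=1$ it has entropy $-2\pi\int\sqrt h\,D_A\Phi D^A\Phi$, and
\begin{equation}
\begin{aligned}
-\tfrac12\Delta T_{kk}={}&\nabla_k\nabla^a\Phi\,\nabla_k\nabla_a\Phi-\nabla_k\nabla_k\Phi\,\Box\Phi+R_{kakb}\nabla^a\Phi\nabla^b\Phi\\
&-\tfrac12R_{kk}(\nabla\Phi)^2+2R_{ka}\nabla^a\Phi\,\nabla_k\Phi-\tfrac12R\,(\nabla_k\Phi)^2,\\
\tfrac1{2\pi}\Delta S'={}&2\,\partial_v\Phi\,D^2\Phi+(2K^{AB}-\theta h^{AB})\,\partial_A\Phi\,\partial_B\Phi .
\end{aligned}
\end{equation}
Since $\partial_vK_{AB}\simeq-R_{kAkB}$, the non-quadratic terms cancel in $\Delta Q_f$, as \eqref{local} requires. At $p$ we have $\nabla\Phi=0$ and $\partial_v^2\Phi=0$, so only the first term of $\Delta T_{kk}$ survives.

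In both cases $\Delta Q_f(p)=-2c^2f(p)\ne0$, which completes (I). The case $m=3$ is essentially the example of \cite{FKM}.

\section{Holographic Proof of the QNEC and its Converse}\label{sec:holo}

We now take the entropy to be $1/4G_N$ times the area of the HRT surface \cite{HRT}, in a bulk that solves the vacuum Einstein equations near the boundary. Indices $\alpha,\beta$ run over $(y^A,z)$.

\subsection{Outline and setup}\label{sec:setup}

We show that one component $\chi$ of the displacement of the HRT surface obeys a linear equation whose source is the square of the bulk shear. All terms of $\chi$ below order $z^d$ are then quadratic. We next show that its $z^d$ coefficient is a multiple of $Q_f$ up to quadratic terms. Rule (c) removes all these terms at $p$.

With unit AdS radius, the bulk metric is $G=z^{-2}(dz^2+g_z)$, where $g_0$ is \eqref{gnc}. The HRT surface $e_\lambda$ anchored on $\Sigma_\lambda$ is a graph $u=U(\lambda,y,z)$, $v=V(\lambda,y,z)$ near the boundary. As in \cite{KL,FKM,ACLLS}, we assume that $g_z$, $U$ and $V$ have the standard expansions in $z$ and $\log z$ \cite{dHSS,GW}, and that these may be differentiated term by term, also in $\lambda$.

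The coefficients below order $z^d$ are local quantities. At order $z^d$ the state enters through free data $g_{(d)}$, $U_{(d)}$ and $V_{(d)}$. Their dimensions are $d$, $d-1$ and $d-1$, and the last two have weights $1$ and $-1$. We add these data and their derivatives to the list of variables. Those of positive weight have grade at least $d>d/2+1$, so rules (a)--(c) remain valid. For series in $z$, the relation $\simeq$ is meant coefficient by coefficient.

Let $\hat n=-z\partial_z$ be the unit normal of a cutoff surface $z=\text{const}$, and let $\Pi=\nabla\hat n$ be its second fundamental form. Let $C_z$ be its intersection with $e_\lambda$, and $\nu$ the outward unit conormal of $C_z$ in $e_\lambda$. Let $q,\bar q$ be the null normals of $C_z$ within the cutoff surface, with $G(q,\bar q)=-1$ and $q^v=z$, so that $q/z\to k$. The null normals of $e_\lambda$ are
\begin{equation}\label{khat}
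\hat k=q+\mu\,\hat n+\tfrac12\mu^2\,\bar q
\end{equation}
and $\hat l$, with $G(\hat k,\hat l)=-1$. This defines $\mu=G(\hat k,\hat n)$. We write
\begin{equation}
\varpi_\alpha=G(\nabla_\alpha\hat k,\hat l),\qquad \hat K_{\alpha\beta}=G(\nabla_\alpha\hat k,\partial_\beta),\qquad\bar\sigma_{\alpha\beta}=z\hat K_{\alpha\beta}.
\end{equation}
Since $e_\lambda$ is extremal, $\bar\sigma$ is trace-free. It is the null shear of $e_\lambda$ in the compactified metric $z^2G$, and its $AB$ components tend to $\sigma_{AB}$ as $z\to0$.

The displacement $\eta=\partial_\lambda$ at fixed $(y,z)$ has two decompositions,
\begin{equation}
\eta=z^{-1}(\rho\,\hat k+\chi\,\hat l)+t=z^{-1}(\rho_0\,q+\chi_0\,\bar q)+t_0 ,
\end{equation}
with $t$ tangent to $e_\lambda$ and $t_0$ tangent to $C_z$. As $z\to0$, both $\rho$ and $\rho_0$ tend to $f$, and $\chi\to0$. The vectors $q,\hat k,\eta$ have weight $1$, and $\bar q,\hat l$ have weight $-1$. Hence $\mu,t,t_0,\hat K$ have weight $1$, and $\chi$ has weight $2$. From \eqref{khat},
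\begin{equation}\label{chichi}
\chi=\chi_0+\tfrac12\mu^2\rho_0\simeq\chi_0 .
\end{equation}

For $f\ge0$ the boundary regions are nested. Entanglement wedge nesting \cite{CKNV,Maximin} then states that the $e_\lambda$ are not timelike separated. The normal part of $\eta$ has squared norm $-2\rho\chi/z^2$, so for $f(p)>0$ and small $z$,
\begin{equation}\label{ewn}
\chi(p,z)\le0 .
\end{equation}

The expansion along $\hat k$ vanishes for all $\lambda$. The standard formula for its variation \cite{AMS,EF} gives the Jacobi equation
\begin{equation}
\big(\Delta_e+W^\alpha\partial_\alpha+Y\big)\frac\chi z=\frac\rho z\,\hat K_{\alpha\beta}\hat K^{\alpha\beta},
\end{equation}
where we used $\mathrm{Ric}(\hat k,\hat k)=0$. Here $\Delta_e$ is the Laplacian of $e_\lambda$. The coefficients $W$ and $Y$ have weight zero, and are built from $\varpi$, the second fundamental forms and the bulk curvature. In an orthonormal frame $\varpi$ and the second fundamental forms are $O(z)$, and the curvature tends to that of AdS. Thus $W=O(z)$ and $Y=-(d-1)+O(z)$, and the equation takes the form
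\begin{equation}\label{jacobi}
z\partial_z(z\partial_z-d)\chi+z^2h^{AB}\partial_A\partial_B\chi+\mathcal R\chi=z^2\rho\,|\bar\sigma|^2 .
\end{equation}
Here $\mathcal R$ is a polynomial in $z\partial_z$ and $z\partial_A$ with $O(z)$ coefficients, and the norm is taken in the compactified metric.

\subsection{Proof of the holographic QNEC for all $d\ge3$}\label{sec:proof}

The right side of \eqref{jacobi} is quadratic by (a). The equation determines the coefficients $\chi_n$ of $z^n$ for $n<d$, and the logarithmic terms at order $z^d$, recursively from the source. By (b) they are all quadratic:
\begin{equation}\label{chid}
\chi\simeq\chi_d\,z^d+o(z^d).
\end{equation}

To identify $\chi_d$, we renormalize with covariant counter-terms on the cutoff surface \cite{dHSS,TW}, at first adding only those that cancel divergences. The stress tensor on that surface is the Brown--York tensor plus counter-terms. The first variation of the regulated area is a boundary term, so the entropy variation along $q$ per unit area of $C_z$ is $G(\nu,q)/4G_N$ plus counter-terms:
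\begin{equation}
\mathcal T=-\frac{\Pi(q,q)}{8\pi G_N}+\mathcal T_{\rm ct},\qquad
\mathcal P=\frac{G(\nu,q)}{4G_N}+\mathcal P_{\rm ct}.
\end{equation}
The renormalized quantities are $T_{kk}=\lim z^{-d}\mathcal T$ and $S'=\lim z^{1-d}\mathcal P$. Therefore
\begin{equation}\label{Qlim}
Q_f=\lim_{z\to0}\,z^{-d}\Big[\rho_0\,\mathcal T-\frac z{2\pi}\,\partial_\lambda\mathcal P\Big].
\end{equation}
The coefficient of $z^{n-d}$ in this expression has weight $2$ and dimension $n$. We treat the bare terms and the counter-terms in turn.

\paragraph{Bare terms.}
The relations $G(\nu,\nu)=1$ and $G(\hat k,\nu)=0$ read
\begin{equation}\label{nu}
\begin{gathered}
G(\hat n,\nu)^2=1+2\,G(\nu,q)\,G(\nu,\bar q),\\
G(\nu,q)+\mu\,G(\hat n,\nu)+\tfrac12\mu^2G(\nu,\bar q)=0 .
\end{gathered}
\end{equation}
The first shows that $G(\hat n,\nu)-1$ is a multiple of the weight-one quantity $G(\nu,q)$. The second then gives $G(\nu,q)\simeq-\mu$, and so $-\partial_\lambda G(\nu,q)\simeq\partial_\lambda\mu$. Now
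\begin{equation}
\partial_\lambda\mu=\Pi(\eta,\hat k)+G(\nabla_\eta\hat k,\hat n).
\end{equation}
In the first term, $\Pi(t_0,q)$ and all terms containing $\mu^2$ are quadratic. With \eqref{chichi} this leaves
\begin{equation}
z\,\Pi(\eta,\hat k)\simeq\rho_0\,\Pi(q,q)+\chi\,\Pi(q,\bar q).
\end{equation}
In the second term we substitute $\hat n=G(\hat n,\nu)\,\nu-G(\hat n,\hat l)\,\hat k-\mu\,\hat l$. The $\hat k$ term drops out because $\hat k$ is null. The $\hat l$ term is quadratic because $G(\nabla_\eta\hat k,\hat l)$ has weight one. Hence $G(\nabla_\eta\hat k,\hat n)\simeq G(\nabla_\eta\hat k,\nu)$. Since $\eta$ commutes with the coordinate tangents of $e_\lambda$,
\begin{equation}
G(\nabla_\eta\hat k,\partial_\alpha)=-G(\hat k,\nabla_\alpha\eta)
=\partial_\alpha\frac\chi z+\frac\chi z\,\varpi_\alpha+\hat K_{\alpha\beta}t^\beta ,
\end{equation}
and the last term is quadratic. The Brown--York term cancels $\rho_0\Pi(q,q)$, so the bare part of the bracket in \eqref{Qlim} is
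\begin{equation}
\simeq\ \frac1{8\pi G_N}\Big[z\,\nu^\alpha\partial_\alpha\frac\chi z+\chi\,\varpi(\nu)+\chi\,\Pi(q,\bar q)\Big].
\end{equation}
Up to corrections of relative order $z$, we have $\nu=-z\partial_z$ and $\Pi(q,\bar q)=-1$, while $\varpi(\nu)=O(z)$. The square bracket is therefore $-z\partial_z\chi$ to leading order. By \eqref{chid}, the bare contribution to \eqref{Qlim} is
\begin{equation}\label{bare}
\simeq\ -\frac{d}{8\pi G_N}\,\chi_d+o(1).
\end{equation}

\paragraph{Counter-terms.}
The volume counter-term contributes to neither $\mathcal T$ nor $\mathcal P$. For $2\le n<d$, pair the $n$-derivative action counter-term with the $(n-2)$-derivative entropy counter-term. Let $Z_n[g,\Sigma,f]$ be the shift of $Q_f$ that this pair defines. We do not assume that it obeys \eqref{local}.

The pair contributes to $\mathcal P$ a local quantity of weight one on $C_z$. Along $\eta$ this quantity changes in four ways:
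\begin{itemize}
\item by an affine displacement along $q$, with profile $\rho_0$;
\item by the displacement $t_0$, which is quadratic because $t_0$ has weight one;
\item by a rescaling of $q$, which is quadratic because its rate has weight one;
\item by a displacement along $\bar q$, which is linear in $\chi_0$.
\end{itemize}
The last change involves $n\ge2$ derivatives along the cutoff surface, each carrying a factor of $z$. By \eqref{chichi} and \eqref{chid}, its contribution to \eqref{Qlim} is $\simeq o(1)$. The contribution of the pair is thus
\begin{equation}\label{ctZ}
\simeq\ z^{n-d}\,Z_n[g_z,C_z,\rho_0]+o(1).
\end{equation}

We claim that $Z_n\simeq0$, and argue by induction on $n$. Suppose this holds for all $n'<n$. A positive-weight variable of $(g_z,C_z)$ has an expansion in $z$ with coefficients of the same weight. By (a), the whole expansion of \eqref{ctZ} is then quadratic for each $n'<n$. By \eqref{bare}, the coefficient of $z^{n-d}$ in \eqref{Qlim} is therefore $\simeq Z_n[g,\Sigma,f]$. This coefficient vanishes for all boundary data, because the divergences cancel. No free data can appear in it, given its weight and dimension. This proves the claim.

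So the power-law counter-terms of holographic renormalization obey \eqref{local} automatically, and their finite remainders are quadratic. The logarithmic counter-terms for even $d$ are proportional to $\log z$ and leave no finite remainder. We conclude that, on any background,
\begin{equation}\label{Qchi}
Q_f\ \simeq\ -\frac{d}{8\pi G_N}\,\chi_d .
\end{equation}

Now let $(N,\Sigma)$ be stationary to order $\hd$ at $p$. By (c), all quadratic terms in \eqref{chid} through order $z^d$, and those in \eqref{Qchi}, vanish at $p$. Hence
\begin{equation}
\chi(p,z)=-\frac{8\pi G_N}{d}\,Q_f(p)\,z^d+o(z^d).
\end{equation}
The nesting inequality \eqref{ewn} gives
\begin{equation}
Q_f(p)\ge0\qquad\text{for all }f\ge0\text{ with }f(p)>0 .
\end{equation}
By (I), finite counter-terms do not change $Q_f(p)$. This proves (II). Rule (c) and \eqref{bare} also show that the bare terms in \eqref{Qlim} converge at $p$ by themselves.

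\subsection{When nesting is finite: the bulk criterion}\label{sec:bulkcrit}

Take $f(p)>0$, and say that nesting is \emph{finite at $p$} if $\chi(p,z)=O(z^d)$. Logarithms and free data enter $\bar\sigma$ only at order $z^{d-2}$. Its Taylor coefficients in $(y,z)$ of degree $j\le d-3$ are therefore state-independent, with weight $1$ and grade $j+2$. This range includes all $j<\hd$. We show that
\begin{equation}\label{crit}
\text{nesting is finite at }p\iff\text{these coefficients vanish for all }j<\hd .
\end{equation}

Count the total degree in $(y,z)$. The left side of \eqref{jacobi} is $z^2\Lop\chi$ plus terms that raise the degree, where
\begin{equation}
\Lop=\partial_z^2-\frac{d-1}z\,\partial_z+\delta^{AB}\partial_A\partial_B .
\end{equation}
If the coefficients vanish, the source has degree at least $2\hd+2>d$. The recursion then gives $\chi_n(p)=0$ for $n<d$, and no logarithm at order $z^d$. So nesting is finite.

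Otherwise, let $\bar\sigma^{(j)}$ be the part of lowest degree, and put $J=2j+2\le d$. The lowest-degree part of $\chi$ solves $\Lop\chi=f(p)\,|\bar\sigma^{(j)}|^2$. This source is a non-negative, non-zero polynomial. Appendix \ref{app:pos} then gives, for some state-independent $C>0$,
\begin{equation}\label{lead}
\chi(p,z)=\begin{cases}-C\,z^{J}+o(z^J),&J<d,\\ C\,z^d\log z+O(z^d),&J=d.\end{cases}
\end{equation}
This proves \eqref{crit}. It also shows that when nesting is not finite, \eqref{ewn} holds at small $z$ whatever the state, and so gives no bound on $T_{kk}$ at $p$.

\subsection{When nesting is finite: the boundary criterion}\label{sec:bdycrit}

A Weyl rescaling of the boundary metric changes only the Fefferman--Graham coordinates and the normalization of $\hat k$. It therefore preserves the right side of \eqref{crit}. If $(N,\Sigma)$ is stationary to order $\hd$ in some frame, then so is every tangent cut. By (a) and \eqref{crit}, nesting is finite for all of them.

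For the converse, suppose that nesting is finite for all cuts tangent to $\Sigma$ at $p$. We remove the positive-weight metric variables at $p$ in order of increasing grade $\tau\le\hd+1$, and at fixed grade in order of decreasing weight.

Suppose that those of grade less than $\tau$ vanish, as do those of grade $\tau$ and weight greater than $w\ge1$. Let $\gamma_{ab}$ be the part of the Taylor series of \eqref{gnc} with grade $\tau$ and weight $w$. Its components are homogeneous polynomials of degree $\tau-w$.

Consider the cuts $v=\frac12M_{AB}y^Ay^B$, where $M$ has weight $-1$ and grade $0$. By \eqref{crit}, the coefficients of $\bar\sigma$ of degree $\tau-2$ vanish for all $M$. They are polynomials of weight $1$ and grade $\tau$ in $M$ and the variables.

In a non-zero monomial, the positive-weight variable must have grade exactly $\tau$ and weight $w'\le w$. All other factors then have grade zero. They are thus components of $M$ or $u$-derivatives of $h_{AB}$, all of negative weight. So the monomial has degree at most $w'-1$ in $M$, with equality only if it contains no other variable.

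It follows that the terms of degree $w-1$ in $M$ are exactly those found by linearizing about flat space in the perturbation $\gamma$. This linearized shear must vanish for all $M$. Appendix \ref{app:lin} shows that in this case
\begin{equation}\label{pure}
\gamma_{ab}=2\varphi\,g^{\rm flat}_{ab}-2\,\partial_{(a}\xi_{b)},
\end{equation}
where $\xi$ is tangent to $N$, and $\varphi$ is a polynomial whose coefficients have grade $\tau$ and weight $w$.

Now replace $g$ by $e^{-2\varphi}g$. The new variables are homogeneous polynomials in the old ones and the coefficients of $\varphi$. By the counting just used, those already removed still vanish. Those of grade $\tau$ and weight $w$ take the values they have for the linear perturbation $-2\partial_{(a}\xi_{b)}$. That perturbation describes a null plane in flat space, so they vanish by the equivalence of \eqref{stat} and \eqref{stat2}.

After finitely many steps we reach a frame that is stationary to order $\hd$. This proves (III). In that frame, the finite inequality given by nesting is the QNEC of section \ref{sec:proof}.

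\section{Discussion}\label{sec:disc}

The failure found in \cite{FKM} for $d\ge6$ is the first member of a sequence. Each time $d$ grows by two, one more grade of positive-weight quantities must vanish. A weakly isolated horizon controls the Ricci tensor only through its undifferentiated components. By \eqref{ricci}, controlling its positive-weight derivatives is all that is needed to restore scheme-independence.

Our results have three limitations. First, (I) takes Wall's identity as the definition of the entropy counter-term that accompanies a given action. We have not derived it from the replica trick for general actions with derivatives of the Riemann tensor. The proof of $Q_f(p)\ge0$ in the minimal holographic scheme does not use this definition.

Second, the order in (I) is optimal, but we do not claim that each condition in \eqref{stat} is separately necessary for scheme-independence. For $d=4$, for example, $D_A\theta$ and $R_{kA}$ enter only through their sum \cite{FM}. The necessary and sufficient statement is (III).

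Third, (II) and (III) concern Einstein gravity in the bulk at leading order in large $N$. Curvature-squared bulk corrections were included for $d\le5$ in \cite{ACLLS}, and we have not extended that analysis. It is natural to conjecture that the QNEC holds at points stationary to order $\hd$ in every theory with an interacting ultraviolet fixed point. Result (I) shows that this conjecture is well posed in all dimensions.

\appendix

\section{Stationarity and the Local Form of Wall's Identity}\label{app:gnc}

\paragraph{Equivalence of \eqref{stat} and \eqref{stat2}.}
The quantity $D^nK$ has weight $1$ and grade $n+2$, while $(\nabla^n\mathrm{Riem})_w$ has grade $n+2+w$. Both are local quantities, so \eqref{stat2} implies \eqref{stat} by rule (a).

Conversely, take $y^A$ to be normal coordinates on $\Sigma$ at $p$. Other choices introduce only factors of weight zero and non-negative grade. The coordinates \eqref{gnc} are obtained by following geodesics from $\Sigma$, first along $k$ and then along $l$. By the geodesic deviation and Gauss equations, the Taylor coefficients of the metric are homogeneous polynomials in the following data at $p$: the components of $\nabla^n\mathrm{Riem}$, and the $D$-derivatives of the two second fundamental forms and of the normal connection of $\Sigma$.

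All these data have non-negative grade. The only ones of positive weight are $D^nK$ and curvature components. Each monomial of a variable with positive weight and grade at most $m+1$ therefore contains a factor listed in \eqref{stat}.

\paragraph{Equivalence of \eqref{wall} and \eqref{local}.}
For $f=1$, we have $\Delta S'=h^{-1/2}\partial_v(\sqrt h\,s)$ plus a divergence. Applied to each normalization of $k$, \eqref{local} therefore gives \eqref{wall}.

For the converse, consider the bilinear form $B(f_1,f_2)=\int_\Sigma\sqrt h\,f_1\,\Delta Q_{f_2}$. By \eqref{Qf},
\begin{equation}
B(f_1,f_2)=\int_\Sigma\sqrt h\,f_1f_2\Big(\Delta T_{kk}+\frac{\theta\,\Delta S'}{2\pi}\Big)-\frac1{2\pi}\,\delta^2\Delta S(f_1,f_2),
\end{equation}
where $\delta^2\Delta S$ is the Hessian with respect to the cut. So $B$ is symmetric.

For $f>0$, write \eqref{wall} in the coordinates adapted to the generator $fk$ and integrate it over $\Sigma$. Moving $\sqrt h$ through $\partial_v$ produces only products of $\theta$ with weight-one quantities, and the divergence integrates to zero. Thus $B(f,f)$ is the integral of a quadratic quantity.

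Now take a background on which all positive-weight variables vanish on $\Sigma$ near $p$, and a perturbation supported in that neighborhood. The first variation of $B(f,f)$ vanishes for all $f>0$. By polarization, so does that of $B(f_1,f_2)$ for all $f_1,f_2$. Hence $\Delta Q_f$ and its first variation vanish pointwise on such backgrounds.

The variables at $p$ are independent, and any values of those with non-positive weight are realized by a polynomial background of this kind. So $\Delta Q_f$ has no monomial with fewer than two positive-weight variables.

\section{Positivity of the Leading Term}\label{app:pos}

Let $E(y,z)\ge0$ be a non-zero homogeneous polynomial of degree $2j$, and put $J=2j+2\le d$. We solve $\Lop\chi=E$ with $\chi=0$ at $z=0$ and derive \eqref{lead}.

For $J<d$ the recursion gives a homogeneous polynomial $\chi$ of degree $J$, which is $O(z^2)$. The operator $\Lop$ is symmetric for the measure $z^{1-d}\,dz\,d^{d-2}y$, and
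\begin{equation}
z\,\Lop\chi=\big[\Delta_{\mathbb H}-(d-1)\big]\frac\chi z ,
\end{equation}
where $\Delta_{\mathbb H}$ is the Laplacian of hyperbolic $(d-1)$-space. The Green function of $-\Delta_{\mathbb H}+(d-1)$ is positive and decays as $e^{-(d-1)\,\mathrm{dist}}$. Hence $-\Lop$ has a Green function $\Gamma>0$ with pole at $(y,z)=(0,1)$. Away from the pole $\Gamma=O\big(z^d(1+r^2)^{1-d}\big)$, where $r^2=y^2+z^2$.

Apply Green's identity on the region $z>\delta$, $r<r_0$. The boundary terms are $O(\delta^2)$ at fixed $r_0$, and $O(r_0^{J-d})$. Taking $\delta\to0$ and then $r_0\to\infty$ gives
\begin{equation}
\chi(0,1)=-\int z^{1-d}\,\Gamma\,E\;dz\,d^{d-2}y<0 .
\end{equation}

For $J=d$, write $E=\sum_nz^nE_n(y)$, and let $C$ be the coefficient of $z^d\log z$ in $\chi$. The recursion is
\begin{equation}\label{rec}
n(d-n)\,\chi_n=\partial_y^2\chi_{n-2}-E_{n-2}\quad(n<d),\qquad d\,C=E_{d-2}-\partial_y^2\chi_{d-2}.
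\end{equation}
The constant $C$ depends only on the average of $E$ over rotations of $y$. This average is a combination of the monomials $z^{2i}|y|^{2n}$ with $i+n=j$. We have
\begin{equation}
(\partial_y^2)^n|y|^{2n}=4^nn!\,\frac{\Gamma(n+d/2-1)}{\Gamma(d/2-1)},\qquad\prod_{l=i+1}^{j}2l\,(d-2l)=4^nn!\,\frac{j!}{i!},
\end{equation}
where $\Gamma$ now denotes Euler's function. Such a monomial therefore contributes
\begin{equation}
\frac{i!\;\Gamma(n+d/2-1)}{j!\;\Gamma(d/2-1)}
\end{equation}
to $d\,C$. Up to a positive factor that depends only on $d$, this is the integral of $z\cdot z^{2i}|y|^{2n}$ over the hemisphere $r=1$, $z>0$. So $C$ is a positive multiple of the integral of $zE$ over the hemisphere, and $C>0$.

As a check, take $f=1$ in \eqref{rec}. For $j=0$ one finds $-2\chi_2=\sigma^2/(d-2)$. For $j=1$ and $d\ge5$, the coefficient of $(D\sigma)^2$ in $-2\chi_4$ is $1/[2(d-2)(d-4)]$. Both agree with eq.~(2.22) of \cite{ACLLS}.

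\section{The Linearized Characteristic Problem}\label{app:lin}

\paragraph{Proof of \eqref{pure}.}
Write the bulk metric as $G=z^{-2}(\bar g+H)$, where $\bar g=-2\,du\,dv+dy^2+dz^2$ and $H$ is the linearized Fefferman--Graham extension of $\gamma$. Here indices $a,b$ include $z$. The degree $\tau-w$ is less than $d$, so $H$ is a polynomial, even in $z$.

In each monomial of $H_{\alpha\beta}$, $H_{u\alpha}$ and $H_{uu}$, the power of $v$ exceeds the power of $u$ by $w$, $w+1$ and $w+2$ respectively. Thus $\partial_v$ is injective on the first two, and $\partial_v^2$ on the third. We pass to a light-cone gauge of the kind used in \cite{Metsaev}.

Gauge transformations act by
\begin{equation}
H_{ab}\to H_{ab}+2\,\partial_{(a}\xi_{b)}-2\,\frac{\xi_z}z\,\bar g_{ab}.
\end{equation}
We set $H_{va}=0$ by solving in turn for $\xi_v$, $\xi_\alpha$ and $\xi_u$, integrating from $v=0$. The component $\xi_z$ is odd in $z$, so $H$ remains polynomial. Since $\gamma_{vv}$ vanishes on $N$, so does $\xi_v$, and the boundary value of $\xi$ is tangent to $N$.

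In terms of the compactified metric $\tilde g=z^2G$, the Einstein equations are
\begin{equation}\label{ein}
\tilde R_{ab}+(d-1)\frac{\tilde\nabla_a\tilde\nabla_bz}z+\tilde g_{ab}\Big(\frac{\tilde\Box z}z-d\,\frac{|\tilde\nabla z|^2-1}{z^2}\Big)=0 .
\end{equation}
The linearized $vv$ component is $\partial_v^2H_{\alpha\alpha}=0$. For $w\ge2$ this gives $H_{\alpha\alpha}=0$.

For $w=1$ it gives $H_{\alpha\alpha}=v\,\zeta(y,z)$. There is a residual transformation $\xi_v=\xi(y,z)$, $\xi_\alpha=-v\,\partial_\alpha\xi$, with $\xi_u$ chosen to keep $H_{vu}=0$. It shifts $H_{\alpha\alpha}$ by $-2v\Lop\xi$. The degree of $\xi$ is $\tau\le\hd+1<d$, so we can solve $2\Lop\xi=\zeta$ with an even polynomial that vanishes at $z=0$. Thus $H_{\alpha\alpha}=0$ for all $w$.

The plane $u=0$ is now null, with zero expansion to first order. At zeroth order, the HRT surface of the cut $v=\frac12M_{AB}y^Ay^B$ lies in this plane, at
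\begin{equation}
v=V=\frac12\Big(M_{AB}y^Ay^B+\frac{\mathrm{tr}M}{d-2}\,z^2\Big).
\end{equation}
Its first-order displacement in $u$ has degree $\tau<d$, vanishes at $z=0$ and is annihilated by $\Lop$. It is therefore zero. The linearized shear is then
\begin{equation}
\bar\sigma_{\alpha\beta}=\tfrac12\,\partial_vH_{\alpha\beta}\big|_{u=0,\;v=V}.
\end{equation}
At $u=0$, $H_{\alpha\beta}$ is $v^w$ times a polynomial in $(y,z)$. So the vanishing of $\bar\sigma$ for some $M\ne0$ implies $H_{\alpha\beta}|_{u=0}=0$.

Define $N_a=\partial^bH_{ab}-(d-1)H_{za}/z$. The $v\alpha$ components of \eqref{ein} give $\partial_vN_\alpha=0$. Since $N_\alpha$ has positive weight, $N_\alpha=0$. The $\alpha\beta$ and $vu$ components then become
\begin{align}
2\,\partial_u\partial_vH_{\alpha\beta}&=\Lop H_{\alpha\beta}+\frac{(d-1)(\delta_{\alpha z}H_{z\beta}+\delta_{\beta z}H_{z\alpha})-2\,\delta_{\alpha\beta}H_{zz}}{z^2},\label{wave}\\
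\partial_vN_u&=\frac{2H_{zz}}{z^2}.\label{uu}
\end{align}
Because $\partial_v$ is injective, \eqref{wave} gives $H_{\alpha\beta}=0$ order by order in $u$. Next $N_\alpha=0$ reads $\partial_vH_{u\alpha}=0$, so $H_{u\alpha}=0$. Finally \eqref{uu} reads $\partial_v^2H_{uu}=0$, so $H_{uu}=0$.

The original $H$ was therefore pure gauge. Its boundary value is \eqref{pure}, with $\varphi=(\xi_z/z)|_{z=0}$.

\paragraph{Sufficiency of \eqref{ricci}.}
Assume \eqref{ricci}, and suppose that \eqref{stat2} fails. Among the offending variables, take the lowest grade $\tau$ and then the highest weight $w$. Let $\gamma$ be the corresponding part of the Taylor series of the metric.

By the counting of section \ref{sec:bdycrit}, the components of $\nabla^n\mathrm{Ric}$ with this grade and weight equal their linearizations in $\gamma$. So $\gamma$ solves the linearized vacuum equations about flat space. The first line of \eqref{ricci} gives $\gamma_{AB}|_{u=0}=0$.

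Set $H_{va}=0$ as above, now without the coordinate $z$. The form \eqref{gnc} makes $\xi$ vanish at $u=0$, so $H_{AB}|_{u=0}=0$. The equation $\partial_v^2H_{AA}=0$ then gives $H_{AA}=0$, since every monomial containing $u$ is divisible by $v^2$. The remaining equations are
\begin{equation}
\partial_v\partial^bH_{Ab}=0,\qquad 2\,\partial_u\partial_vH_{AB}=\partial_y^2H_{AB},\qquad\partial_v\partial^bH_{ub}=0 .
\end{equation}
As before, they give $H=0$. So $\gamma$ describes a null plane in flat space, and its positive-weight variables vanish by appendix \ref{app:gnc}. This contradicts the choice of $\gamma$.

\end{document}
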